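\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{result}{Result}
\newcommand{\ii}{\hat{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Local parent Hamiltonians for complete sets of simple wave functions: A converse to the multilayer construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Local Hamiltonians can be built by assigning a local energy function to a complete set of (multilayer) product states. We address the converse problem, with no assumption on the energies. We prove that if a Hamiltonian on a graph of bounded degree has a complete set of product eigenstates, then no operator ever spreads beyond a fixed distance, independent of the system size and the couplings. The states need not share a single-spin basis, or even be orthogonal. For product bases that can be measured adaptively, the distance is two on any graph, and this is optimal. A bounded distance also follows for complete sets of stabilizer states and, on a chain, of matrix product states with a bounded number of tensors per site. Consequently, a finite-range chain is exactly diagonalized by a matrix product unitary of bounded bond dimension if and only if a finite-depth circuit makes it classical. In any dimension, an orthonormal product basis of spins $1/2$ has a nondegenerate finite-range parent Hamiltonian if and only if a finite-depth circuit generates the basis. In these two settings, the multilayer construction gives all the local parent Hamiltonians for spins $1/2$.
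\end{abstract}

\maketitle

\section{Introduction}\label{S0}
A quantum system can be designed by choosing its eigenstates first and its energies afterwards. Every such choice defines a Hamiltonian, but few of them give local interactions. The inverse problem is to find out which ones do, and what the resulting systems can do. Much is known when a single eigenstate is prescribed \cite{QR,CC}, in particular a matrix product state \cite{GMSV,WGM} or a stabilizer state \cite{Dooley,Hokkyo}. For some towers of eigenstates, locality is known to force equal spacing of the energies \cite{OGMM}. For a complete set of states, Ramezanpour \cite{R16} showed that local energy functions give (quasi) local parent Hamiltonians for a family of product and multilayer states \cite{R13}. That is a sufficient condition. It leaves open whether other product bases, or other assignments of the energies, lead to local Hamiltonians of a different kind.

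In this paper, we prove a converse, starting with arbitrary complete sets of product states. This class is much larger than the rotated standard bases, whose Hamiltonians are well understood \cite{CM}. The quantization axis of a spin may depend on the states of distant spins, and there are product bases that no sequence of single-spin measurements can distinguish \cite{Bennett}. We show that every local parent Hamiltonian of such a set confines operators to a bounded distance at all times. The main step is to show that completeness and locality reduce the possible states of each spin to a list of bounded length.

A second class consists of the columns of a matrix product unitary. Such bases are used to represent the whole spectrum of many-body-localized chains \cite{PC,PKCS}, and Monthus \cite{Monthus} constructed the parent Hamiltonians of an explicit example. A translation-invariant matrix product unitary preserves locality \cite{CPSV}, but a site-dependent one need not \cite{STPC}. We show that a local chain diagonalized by any matrix product unitary of bounded bond dimension is also diagonalized by a finite-depth circuit. For the related tree states, Ref.~\cite{R16} found nonlocal interactions for particular energy functions; we give an obstruction that applies to every energy function. We also prove confinement for complete sets of stabilizer states, however entangled they are.

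In the theory of many-body localization \cite{SPA,HNO,BN}, the simplicity of the eigenstates has been derived from localized dynamics \cite{Friesdorf} or from local integrals of motion \cite{Borgnia}. Our implications go in the opposite direction, for eigenstates that are exactly simple. We are not aware of earlier results of this kind for the above classes.

Section \ref{S1} fixes the notation and gives a criterion for confinement. Sections \ref{S2}, \ref{S3}, and \ref{S4} treat product states, matrix product and tree states, and stabilizer states. In Sec.~\ref{S5} we recover the multilayer form of the Hamiltonian, and Sec.~\ref{S6} discusses the limits of the results. The longer derivations are in the Appendices.

\section{Main definitions}\label{S1}
We place $N$ spins, each with $d\ge 2$ levels, on the sites of a connected graph $\mathcal{G}$ of maximum degree $\Delta$. The set of sites within distance $r$ of a set $X$ is $\B_r(X)$, and $\ii$ is the imaginary unit. A Hamiltonian is \emph{local} if
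\begin{align}
H=\sum_X h_X,
\end{align}
where each $h_X$ is Hermitian and acts on a set $X$ of mutually adjacent sites. Any finite-range lattice Hamiltonian has this form, with $\mathcal{G}$ joining the spins that occur in a common term. The sizes of the $h_X$ are arbitrary. We write $H_j\equiv\sum_{X\ni j}h_X$, which is supported on $\B_1(j)$, and $\LL O\equiv[H,O]$. If $O$ is supported on $X$, then $\LL^pO$ is supported on $\B_p(X)$. Throughout, ``bounded'' means bounded independently of $N$.

A set of states is \emph{complete} if it spans the Hilbert space. We call $H$ a \emph{parent Hamiltonian} of the set if each member $|a\rangle$ is an eigenstate, with some energy $E_a$. For an orthonormal basis $|\mathbf{s}\rangle$, this is the definition $H=\sum_{\mathbf{s}}\lambda(\mathbf{s})|\mathbf{s}\rangle\langle\mathbf{s}|$ of Ref.~\cite{R16}, with energy function $\lambda$. Degeneracies are allowed unless we say otherwise.

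We say that $H$ \emph{confines operators to distance} $R$ if, for every $O$ supported on a set $X$, the operator
\begin{align}
O(t)\equiv e^{\ii tH}Oe^{-\ii tH}
\end{align}
is supported on $\B_R(X)$ for all real $t$. The evolution respects sums and products, so it is enough to check this for a basis of the single-spin operators.

Confinement can be proved by counting frequencies. Given a complete set of eigenstates and an operator $O$ on site $i$, define
\begin{align}
\Omega(O)\equiv\{E_b-E_a:\ \langle b|O|a\rangle\neq0\},
\end{align}
and suppose that this set has at most $M$ elements. Take a polynomial $p_t$ of degree at most $M-1$ that equals $e^{\ii\omega t}$ at every $\omega\in\Omega(O)$. The operators $p_t(\LL)O$ and $O(t)$ have the same matrix elements in the complete set, so they are equal. Therefore,
\begin{align}\label{count}
|\Omega(O)|\le M\quad\Longrightarrow\quad O(t)\ \text{is supported on}\ \B_{M-1}(i)\ \text{for all}\ t.
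\end{align}

If $H$ confines operators to distance $R$, the infinite-time average $\overline{O}$ of an operator on $X$ is a conserved quantity supported on $\B_R(X)$. For a nondegenerate spectrum with normalized eigenstates,
\begin{align}\label{average}
\overline{O}=\sum_a\langle a|O|a\rangle\,|a\rangle\langle a|,\hskip1cm H=\sum_X\overline{h_X}.
\end{align}
In that case $H$ is a sum of commuting terms of bounded range.

\section{Product wave functions}\label{S2}
Here we consider an arbitrary complete set of states $|a\rangle=a_1\otimes\dots\otimes a_N$ with $a_j\in\mathbb{C}^d$. Nothing is assumed about how the factors vary from one state to another. In particular, the number of different factors at one site may be exponential in $N$. We shall prove the following.

\begin{result}\label{r-product}
Every local parent Hamiltonian of a complete set of product states confines operators to distance
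\begin{align}
R=q^{2(\Delta+1)}-1,\hskip1cm q\equiv\binom{d^{\Delta+1}}{d-1}.
\end{align}
For spins $1/2$, this is $R=4^{(\Delta+1)^2}-1$.
\end{result}

We can find the optimal distance for the bases that are measurable by single-spin projective measurements, with each choice depending on the earlier outcomes. To define them, call a subspace $W_1\otimes\dots\otimes W_N$ a \emph{box}, and start from the whole Hilbert space. In each step, we replace one box by two, by splitting one of its factors $W_j$ into two orthogonal subspaces. We stop when all the boxes are one dimensional. An orthonormal basis obtained in this way is called \emph{adaptive}. The order of the sites may differ between branches, and need not be related to $\mathcal{G}$.

\begin{result}\label{r-adaptive}
Every local parent Hamiltonian of an adaptive product basis confines operators to distance $R=2$, for all $d$ and $\Delta$.
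\end{result}

The proof is in Appendix \ref{app-1}. The value two cannot be lowered. On a chain of three spins, $H=\sigma_1^z\sigma_2^x+\sigma_2^z\sigma_3^z$ has an adaptive eigenbasis, since fixing $\sigma_1^z$ and $\sigma_3^z$ leaves spin $2$ in a field. Yet $\LL^2\sigma_1^x=4\sigma_1^x-4\sigma_1^y\sigma_2^y\sigma_3^z$ acts on spin $3$.

\subsection{Characterizing the parent Hamiltonian}
To prove Result \ref{r-product}, we first replace the given eigenstates by others that use at most $q$ different factors at each site.

Fix a site $j$. Write the Hilbert space as $\mathbb{C}^d\otimes\mathcal{H}_{\rm near}\otimes\mathcal{H}_{\rm far}$, for spin $j$, its neighbors, and the remaining spins, and put $n\equiv\dim\mathcal{H}_{\rm near}\le d^\Delta$. Then $H=H_j+H'$, where $H_j$ acts on the first two factors and $H'$ on the last two. For $r,v\in\mathcal{H}_{\rm near}$, define the subspace
\begin{align}
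S(r,v)\equiv\{c\in\mathbb{C}^d:\ H_j(c\otimes r)=c\otimes v\}.
\end{align}
Let $a_j\otimes r\otimes x$ be any product eigenstate, with energy $E$. The eigenvalue equation reads
\begin{align}
[H_j(a_j\otimes r)]\otimes x=a_j\otimes[(E-H')(r\otimes x)].
\end{align}
The left side has the factor $x$ and the right side has the factor $a_j$. Both are therefore equal to $a_j\otimes v\otimes x$ for some $v$. It follows that $a_j\in S(r,v)$, and that
\begin{align}\label{replace}
H(c\otimes r\otimes x)=c\otimes[v\otimes x+H'(r\otimes x)]=E\,c\otimes r\otimes x\qquad\text{for all}\ c\in S(r,v).
\end{align}

Next, we use completeness to show that few subspaces $S(r,v)$ exist. Take a member $|b\rangle=b_j\otimes b'$ of the complete set and any $x\in\mathcal{H}_{\rm far}$. Substituting $H_j=H-H'$ and letting $H$ act to the left, we obtain, for arbitrary $c$, $r$, and $v$,
\begin{align}\label{factor}
\big\langle b\,\big|\,[H_j(c\otimes r)-c\otimes v]\otimes x\big\rangle=\langle b_j|c\rangle\,\Big(\langle b'|E_b-H'|r\otimes x\rangle-\langle b'|v\otimes x\rangle\Big).
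\end{align}
The dependence on $c$ has separated from the dependence on $(r,v)$. Because the states $|b\rangle$ are complete, no nonzero $y\in\mathbb{C}^d\otimes\mathcal{H}_{\rm near}$ is annihilated by all the linear forms $y\mapsto\langle b|y\otimes x\rangle$. We can thus select $dn$ of these forms that make a basis of the dual space. By Eq.~\eqref{factor}, they provide vectors $\beta_1,\dots,\beta_{dn}\in\mathbb{C}^d$ and linear forms $f_1,\dots,f_{dn}$ such that
\begin{align}\label{flat}
S(r,v)=\{c:\ \langle\beta_\mu|c\rangle=0\ \text{for all}\ \mu\ \text{with}\ f_\mu(r,v)\neq0\}.
\end{align}
The $\beta_\mu$ do not depend on $(r,v)$. They span $\mathbb{C}^d$, since $S(0,v)=\{0\}$ for $v\neq0$.

For every choice of $d-1$ linearly independent $\beta_\mu$, pick one unit vector orthogonal to them, and call the resulting list $\mathcal{A}_j$. It has at most $\binom{dn}{d-1}\le q$ members. Every $S(r,v)$ is spanned by members of this list. To see this, take a maximal independent subset of the $\beta_\mu$ that appear in Eq.~\eqref{flat}, and extend it to a basis of $\mathbb{C}^d$ by adding other $\beta_\mu$. The dual basis vectors of the added ones span $S(r,v)$, and each is orthogonal to $d-1$ independent $\beta_\mu$.

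Now expand the factor $a_j$ of a product eigenstate in the members of $\mathcal{A}_j$ that lie in its subspace $S(r,v)$. By Eq.~\eqref{replace}, each term is a product eigenstate with the same energy and the same factors on the other sites. Doing this for $j=1,\dots,N$ in turn gives a complete set of product eigenstates with $a_j\in\mathcal{A}_j$ at every site. This set need not be orthogonal, which does not matter for Eq.~\eqref{count}.

Finally, let $O$ act on site $i$, put $Y=\B_1(i)$, and take two states of the new set with $\langle b|O|a\rangle\neq0$. Their overlap outside $Y$ is nonzero and cancels in the ratio
\begin{align}
E_b-E_a=\frac{\langle b|[H,O]|a\rangle}{\langle b|O|a\rangle}=\frac{\langle b_Y|[H_i,O]|a_Y\rangle}{\langle b_Y|O|a_Y\rangle},
\end{align}
where $a_Y\equiv\bigotimes_{j\in Y}a_j$. There are at most $q^{2(\Delta+1)}$ pairs $(a_Y,b_Y)$. Result \ref{r-product} now follows from Eq.~\eqref{count}.

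\section{Matrix product and tree wave functions}\label{S3}
We turn to entangled states. Let $\mathcal{G}$ be an open chain; interactions of any finite range are covered by grouping the spins. Consider the wave functions
\begin{align}\label{mps}
\psi(\mathbf{s};\boldsymbol\sigma)=A_1^{\sigma_1}(s_1)A_2^{\sigma_2}(s_2)\cdots A_N^{\sigma_N}(s_N).
\end{align}
The matrices have at most $D$ rows and columns, the first being a row and the last a column. They may depend arbitrarily on the site, and no injectivity is assumed. Each label $s_j$ takes at most $q$ values.

The columns of a matrix product unitary have this form with $q=d$, and the basis of Ref.~\cite{Monthus} has $D=q=2$. Another example is a set in which each state is prepared from $|0\dots0\rangle$ by its own circuit of bounded depth, with gates from a fixed finite collection.

\begin{result}\label{r-mps}
If some of the states \eqref{mps} form a complete set, then every local parent Hamiltonian of that set confines operators to distance $R=D^4q^{4D^4+2}-1$.
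\end{result}

We also consider the symmetric tree states of Ref.~\cite{R16}, for spins $1/2$ on a tree $\mathcal{T}$:
\begin{align}\label{tree}
\psi(\mathbf{s};\boldsymbol\sigma)=\frac{e^{\ii\Theta(\boldsymbol\sigma)}}{\sqrt2}\prod_{e\in\mathcal{T}}\phi_e(s_e;\eta_e),\hskip1cm
\phi_e(s;\eta)\equiv\frac{e^{K_e(s)\eta/2}}{\sqrt{2\cosh K_e^R}}.
\end{align}
Here $\Theta$ is real, $\eta_e=\sigma_i\sigma_j$ for an edge $e=(ij)$, $s_e\in\{0,1\}$, and $K_e(s)=(1-2s)K_e^R+\ii(K_e^I+s\pi)$. These $2^{N-1}$ orthonormal states span half of the Hilbert space. The next statement holds for every way of completing them.

\begin{result}\label{r-tree}
Let all $K_e^R\neq0$, and let $H$ be a sum of terms on at most $k$ spins each, at arbitrary positions. If the states \eqref{tree} are eigenstates of $H$, their energies $\lambda(\mathbf{s})$ do not depend on $s_e$ for any edge $e$ that has more than $k$ sites on each side. On a chain, the $2^{N-1}$ states thus have at most $4^k$ different energies.
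\end{result}

\subsection{Characterizing the parent Hamiltonian}
We begin with Result \ref{r-mps}. Let $O$ act on site $i$, and put $\ell=D^4$ and $Y=\B_\ell(i)$. A pair of eigenstates defines a linear form $w(Z)=\langle b|Z|a\rangle$ on the operators $Z$ supported on $Y$. Fix the labels of both states inside $Y$. Then $w$ is a combination of at most $D^4$ fixed forms, one for each value of the four bond indices at the ends of $Y$. The labels outside $Y$ affect only the coefficients.

Suppose that $\ell+1$ pairs with these labels have $w_\mu(O)\neq0$ and distinct energy differences $\omega_\mu$. Their forms must satisfy a nontrivial relation $\sum_\mu c_\mu w_\mu=0$. The operators $\LL^pO$ are supported on $Y$ for $p\le\ell$, so
\begin{align}
0=\sum_{\mu=0}^{\ell}c_\mu w_\mu(\LL^pO)=\sum_{\mu=0}^{\ell}\omega_\mu^{\,p}\,c_\mu w_\mu(O),\hskip1cm p=0,\dots,\ell.
\end{align}
The Vandermonde matrix is invertible, so all the $c_\mu$ vanish, which is a contradiction. Hence each choice of labels in $Y$ contributes at most $\ell$ frequencies. There are at most $q^{2(2\ell+1)}$ choices, and Eq.~\eqref{count} gives the result.

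The bound on $q$ cannot be dropped, as is shown by the hopping term of Kitaev's clock \cite{KSV},
\begin{align}
H=\sum_{j=2}^{N-1}|1\rangle\langle1|_{j-1}\,\sigma_j^x\,|0\rangle\langle0|_{j+1}.
\end{align}
The positions of the bonds $01$ are conserved. They cut the chain into segments of the form $1\dots10\dots0$, in each of which at most one domain wall hops. Products of standing waves of these walls form an eigenbasis with $D=2$. However, $H|0\dots0\rangle=0$, whereas $H^{N-2}\sigma_1^x|0\dots0\rangle$ has a component along $|1\dots10\rangle$. Thus $\sigma_1^x(t)$ reaches site $N-1$.

For Result \ref{r-tree}, let $|\boldsymbol\eta\rangle$ be the normalized sum of $e^{\ii\Theta(\boldsymbol\sigma)}|\boldsymbol\sigma\rangle$ over the two configurations with bond variables $\boldsymbol\eta$. In terms of these states, Eq.~\eqref{tree} is a product basis. We have $\sum_s\phi_e(s;\eta)\phi_e^*(s;\eta')=\delta_{\eta,\eta'}$, and the matrix
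\begin{align}
t_e(\eta,\eta')\equiv\sum_s(1-2s)\phi_e(s;\eta)\phi_e^*(s;\eta')
\end{align}
has the elements $t_e(\eta,\eta)=\eta\tanh K_e^R$ and $t_e(\eta,-\eta)=e^{\ii\eta K_e^I}/\cosh K_e^R$. Expand the energy function over the sets $F$ of edges, as $\lambda(\mathbf{s})=\sum_F\lambda_F\prod_{f\in F}(1-2s_f)$. If $\boldsymbol\eta$ and $\boldsymbol\eta'$ differ only on $e$, then
\begin{align}
\langle\boldsymbol\eta|H|\boldsymbol\eta'\rangle=\frac{e^{\ii\eta_eK_e^I}}{\cosh K_e^R}\sum_{F\ni e}\lambda_F\prod_{f\in F\setminus e}\eta_f\tanh K_f^R.
\end{align}
Changing $\eta_e$ alone requires flipping all the spins on one side of $e$. If both sides have more than $k$ sites, the left side vanishes for every $\boldsymbol\eta$. The monomials in $\boldsymbol\eta$ are linearly independent, so $\lambda_F=0$ for all $F\ni e$, as claimed.

\section{Stabilizer wave functions}\label{S4}
Our last class has no restriction on the entanglement. A stabilizer state of spins $1/2$ is a common eigenstate of $N$ independent commuting Pauli strings. Each member of the complete set may have its own strings, of any length. We expand the Hamiltonian in Pauli strings, $H=\sum_PJ_PP$ with real $J_P$, and let $m\le4^{\Delta+1}$ be the largest number of terms that act on one site.

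\begin{result}\label{r-stab}
Every local parent Hamiltonian of a complete set of stabilizer states confines operators to distance $R=3^m-1$.
\end{result}

\subsection{Characterizing the parent Hamiltonian}
We need a standard property of two stabilizer states, and recall its proof: the nonzero elements $\langle b|P|a\rangle$ of Pauli strings differ only by powers of $\ii$. Modulo phases, the strings form the symplectic space $\mathbb{F}_2^{2N}$. The strings that fix $|a\rangle$ up to a sign form a subspace $\mathcal{S}_a=\mathcal{S}_a^\perp$, and likewise for $|b\rangle$. A string $g\in\mathcal{S}_a\cap\mathcal{S}_b$ has eigenvalues $\alpha,\beta=\pm1$ on the two states, and $\langle b|P|a\rangle\neq0$ forces $gP=\alpha\beta Pg$. Two strings $P,P'$ with nonzero elements therefore differ by a member of
\begin{align}
(\mathcal{S}_a\cap\mathcal{S}_b)^\perp=\mathcal{S}_a+\mathcal{S}_b.
\end{align}
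That is, $P'=\ii^\kappa g_bPg_a$ with $g_a\in\mathcal{S}_a$ and $g_b\in\mathcal{S}_b$, which proves the property.

Now let $O$ be a Pauli matrix on site $i$. For eigenstates with $\langle b|O|a\rangle\neq0$, the energy difference is real, and so
\begin{align}
E_b-E_a=2\sum_{P:\,PO=-OP}J_P\,\mathrm{Re}\,\frac{\langle b|PO|a\rangle}{\langle b|O|a\rangle}.
\end{align}
The sum has at most $m$ terms, and each real part is $0$ or $\pm1$. Thus $|\Omega(O)|\le3^m$, and Eq.~\eqref{count} applies.

\section{Multilayer wave functions}\label{S5}
We now turn confinement into an explicit form for the Hamiltonian. A \emph{finite-depth circuit} is a product of a bounded number of layers, each made of unitary gates on disjoint connected sets of bounded size. We look for such a circuit $U$ with
\begin{align}\label{normal}
H=U\Big(\sum_{\mathbf{s}}\lambda(\mathbf{s})|\mathbf{s}\rangle\langle\mathbf{s}|\Big)U^\dagger,
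\end{align}
where $|\mathbf{s}\rangle$ now denotes the standard basis.

\begin{result}\label{r-circuit}
Let a local Hamiltonian $H$ confine operators to distance $R\ge1$.

(a) On an open chain, Eq.~\eqref{normal} holds with a circuit of three layers. Each gate, and each term of $\lambda$, involves at most $2R+1$ consecutive sites.

(b) On any graph, suppose that $d=2$, the spectrum is nondegenerate, and the eigenstates are product states. Then Eq.~\eqref{normal} holds with a circuit of at most $\max_j|\B_{2R}(j)|$ layers. There is one gate for each site $j$, a rotation of spin $j$ controlled by the other spins in $\B_R(j)$. Moreover, $\lambda=\sum_X\lambda_X$, where $\lambda_X$ depends only on the labels in $\B_R(X)$.
\end{result}

Both parts are proved in Appendix \ref{app-2}; neither uses auxiliary spins. Part (a) adapts known algebraic arguments \cite{BV,KTM}. What is new in it is that Results \ref{r-product}, \ref{r-mps}, and \ref{r-stab} supply its hypothesis from the eigenstates alone. In part (b), confinement is automatic by Result \ref{r-product}, and one can take $R=2$ for an adaptive basis.

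\subsection{Characterizing the parent Hamiltonian}
The converse statements are elementary. If $U$ has finite depth and $\lambda$ has finite range, then Eq.~\eqref{normal} is a finite-range Hamiltonian. For $d=2$ it is nondegenerate when $\lambda=\sum_j2^{-j}s_j$. On a chain, $U$ is a matrix product unitary of bounded bond dimension, since boundedly many gates cross each bond. We obtain two equivalences, in which the bounds in each condition depend only on those in the others and on $d$, $\Delta$, and the interaction range.

First, the following are equivalent for a finite-range Hamiltonian on an open chain:
\begin{itemize}
\item[(i)] it is diagonalized by a matrix product unitary of bounded bond dimension;
\item[(ii)] it confines operators to a bounded distance;
\item[(iii)] it has the form \eqref{normal}, with a finite-depth circuit and a finite-range energy function.
\end{itemize}
Second, on a graph of bounded degree, an orthonormal product basis of spins $1/2$ has a nondegenerate finite-range parent Hamiltonian if and only if, up to phases, it is the image of the standard basis under a finite-depth circuit.

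It remains to identify these circuits with the multilayer wave functions of Refs.~\cite{R13,R16}. Those states are the columns of a product $U_0U_1\cdots U_{t-1}$ of layer matrices. When the real parts of the fields are set to zero, a layer is
\begin{align}
U_l=e^{\ii\sum_{i<j}\Lambda_{ij}^l\sigma_i^z\sigma_j^z/2}\,\bigotimes_i\left[e^{\ii B_i^{l,I}\sigma_i^z/2}\,\frac{1}{\sqrt2}\begin{pmatrix}1&\ii\\1&-\ii\end{pmatrix}\right].
\end{align}
The constant matrix is the Hadamard matrix times a $z$ rotation, up to a phase. By the Euler decomposition, three layers with $\Lambda=0$ give arbitrary and independent rotations of all the spins. The couplings $\Lambda_{ij}^l$ supply controlled-$\sigma^z$ gates on any chosen edges, up to such rotations. Any gate on a connected set of bounded size is exactly a bounded product of these operations, up to a phase \cite{Barenco}.

For spins $1/2$, every Hamiltonian in Result \ref{r-circuit} is therefore a multilayer parent Hamiltonian in the sense of Ref.~\cite{R16}. The number of layers is bounded, the couplings lie on the edges of $\mathcal{G}$, and the energy function has finite range.

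\section{Conclusion and Discussion}\label{S6}
We have shown that local parent Hamiltonians confine operators for three classes of complete sets: product states, stabilizer states, and matrix product states with boundedly many tensors per site. The same holds if all the states are dressed by one finite-depth circuit, such as a short-range phase $e^{\ii\Theta}$, since undoing the circuit leaves a finite-range Hamiltonian. For chains, and for nondegenerate Hamiltonians of spins $1/2$ with product eigenstates in any dimension, the sufficient condition of Ref.~\cite{R16} is also necessary. For quantum engineering, this means that no assignment of energies to such states gives a local Hamiltonian that carries a signal over long distances.

Several questions remain open. The distances in Results \ref{r-product}, \ref{r-mps}, and \ref{r-stab} are large, and we do not claim that they are optimal. In particular, we do not know whether $R=2$ holds for every product basis. Beyond one dimension, we constructed the circuit only under the assumptions of Result \ref{r-circuit}(b). In the other cases we obtained confinement and, for a nondegenerate spectrum, the commuting form \eqref{average}. All the arguments need exact eigenstates and interactions of strictly finite range. Finally, they do not cover eigenstates that are each prepared by a different shallow circuit with unrestricted gates, which would be the exact version of the definition of localization in Ref.~\cite{BN}.

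\appendix

\section{Characterizing the parent Hamiltonian: Adaptive product states}\label{app-1}
Here we prove Result \ref{r-adaptive}. Divide the sites into a set $Y$ and its complement. Every box in the construction of the basis has the form $W\otimes W'$ for this division, and every splitting acts on only one of the two factors. Each box is spanned by eigenstates, so it is invariant under $H$.

Suppose that $a,a',u\in W$ and $b,b',v\in W'$ satisfy
\begin{align}\label{half}
H(a\otimes b)=u\otimes b,\hskip1cm H(a'\otimes b')=a'\otimes v.
\end{align}
We claim that the amplitude between these two vectors has a single frequency,
\begin{align}\label{single}
\langle a'\otimes b'|e^{\ii tH}|a\otimes b\rangle=e^{\ii t\epsilon}\langle a'|a\rangle\langle b'|b\rangle,\hskip1cm
\epsilon=\frac{\langle a'|u\rangle}{\langle a'|a\rangle}=\frac{\langle v|b\rangle}{\langle b'|b\rangle}.
\end{align}
When $\langle a'|a\rangle\langle b'|b\rangle=0$, the claim is that the amplitude vanishes. Otherwise the two expressions for $\epsilon$ agree, since each equals the matrix element of $H$ divided by the overlap.

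The proof is by induction on the dimension of the box. In dimension one, $H$ is a number and the claim is immediate. Suppose the box is split by orthogonal projectors $P_1,P_2$ on $W$. These commute with $H$ inside the box, so Eq.~\eqref{half} holds in each smaller box with $(P_\mu a,P_\mu a',P_\mu u)$ in place of $(a,a',u)$. The vectors $b,b',v$ are unchanged, and the amplitude is the sum of the two smaller amplitudes. If $\langle b'|b\rangle=0$, both of these vanish. Otherwise the second expression for $\epsilon$ is the same for both, and their sum is
\begin{align}
\sum_{\mu=1,2}e^{\ii t\langle v|b\rangle/\langle b'|b\rangle}\langle a'|P_\mu|a\rangle\langle b'|b\rangle=e^{\ii t\langle v|b\rangle/\langle b'|b\rangle}\langle a'|a\rangle\langle b'|b\rangle.
\end{align}
If the box is split on $W'$, the same argument applies with the first expression for $\epsilon$. This proves Eq.~\eqref{single}.

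Now let $O$ and $O'$ act on sites $i$ and $j$ at distance at least three, and choose $Y=\B_1(i)$. Then $\LL O$ is supported on $Y$, and $\LL O'^\dagger$ is supported on its complement. For two basis states $|\varphi\rangle=a\otimes b$ and $|\varphi'\rangle=a'\otimes b'$ with energies $E$ and $E'$, we have
\begin{align}
H(Oa\otimes b)&=[(EO+\LL O)a]\otimes b,\\
H(a'\otimes O'^\dagger b')&=a'\otimes[(E'O'^\dagger+\LL O'^\dagger)b'].
\end{align}
Equation \eqref{single}, applied to the whole Hilbert space, gives
\begin{align}\label{order}
\langle\varphi'|O'O(t)|\varphi\rangle=e^{-\ii tE}\langle\varphi'|O'e^{\ii tH}O|\varphi\rangle=e^{\ii t\omega}\langle\varphi'|OO'|\varphi\rangle,\qquad
\omega\equiv\frac{\langle a'|\LL O|a\rangle}{\langle a'|O|a\rangle},
\end{align}
with the value zero if $\langle\varphi'|OO'|\varphi\rangle=0$. We apply the same formula to $O^\dagger$ and $O'^\dagger$, with the two states interchanged. Since $\LL O^\dagger=-(\LL O)^\dagger$, the frequency becomes $-\omega^*$. Taking the complex conjugate, we find
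\begin{align}
\langle\varphi'|O(t)O'|\varphi\rangle=e^{\ii t\omega}\langle\varphi'|OO'|\varphi\rangle,
\end{align}
which equals Eq.~\eqref{order}. Thus $O(t)$ commutes with all single-spin operators outside $\B_2(i)$, and so it is supported on $\B_2(i)$.

\section{Characterizing the parent Hamiltonian: Construction of the circuits}\label{app-2}

\subsection{Chains}
We prove Result \ref{r-circuit}(a). The invariant algebra used below appears, for periodically driven systems, in Ref.~\cite{KTM}, and the block decomposition is that of Ref.~\cite{BV}. Let $\mathfrak{A}(X)$ be the algebra of operators on $X$. Let $\mathbb{E}_X$ be the normalized partial trace over $X$, tensored with the identity on $X$.

Cut the chain into consecutive intervals $I_0,C_1,I_1,\dots,C_p,I_p$. Each $C_n$ has $R$ sites and each $I_n$ has one site, except that $I_p$ has between $1$ and $R+1$ sites. Fix $n$, and let $Y_-$ and $Y_+$ be the sets of sites to the left and to the right of $C_n$. Let $\mathfrak{M}$ be the algebra generated by all $O(t)$ with $O\in\mathfrak{A}(Y_-)$. It is closed under adjoints, and confinement gives $\mathfrak{A}(Y_-)\subseteq\mathfrak{M}\subseteq\mathfrak{A}(Y_-\cup C_n)$. Since it contains the full matrix algebra of $Y_-$, the algebra and its commutant have the forms
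\begin{align}
\mathfrak{M}=\mathfrak{A}(Y_-)\otimes\mathfrak{c}_n,\hskip1cm\mathfrak{M}'=\mathfrak{c}_n'\otimes\mathfrak{A}(Y_+).
\end{align}
Here $\mathfrak{c}_n$ is a unital $*$-subalgebra of $\mathfrak{A}(C_n)$, and $\mathfrak{c}_n'$ is its commutant there.

The algebra $\mathfrak{M}$ is invariant under the evolution, hence under $\LL$. For a unitary $u\in\mathfrak{M}$, we then have $H-uHu^\dagger=(\LL u)u^\dagger\in\mathfrak{M}$. The Haar average of $uHu^\dagger$ lies in $\mathfrak{M}'$, so $H$ is the sum of Hermitian elements of $\mathfrak{M}$ and $\mathfrak{M}'$. The operator $T_n\equiv H-\mathbb{E}_{C_n}H$ is supported on $I_{n-1}\cup C_n\cup I_n$. Both $\mathbb{E}_{C_n}$ and the partial trace over the sites outside this set map $\mathfrak{M}$ and $\mathfrak{M}'$ into themselves. Applying them to the decomposition of $H$, we obtain Hermitian operators $T_n^\pm$ with
\begin{align}
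T_n=T_n^-+T_n^+,\hskip0.7cm T_n^-\in\mathfrak{A}(I_{n-1})\otimes\mathfrak{c}_n,\hskip0.7cm T_n^+\in\mathfrak{c}_n'\otimes\mathfrak{A}(I_n).
\end{align}
No term $h_X$ meets two different $C_n$ or two different $I_n$. The remainder $H-\sum_nT_n$ is therefore a sum of operators on single intervals $I_n$. Regrouping the terms gives
\begin{align}
H=\sum_{n=0}^pK_n,\hskip1cm K_n=K_n^\dagger\in\mathfrak{K}_n\equiv\mathfrak{c}_n'\otimes\mathfrak{A}(I_n)\otimes\mathfrak{c}_{n+1},
\end{align}
where the missing factors at the two ends are omitted. The algebras $\mathfrak{K}_n$ commute with each other.

By the structure theorem for matrix $*$-algebras, the Hilbert space of $C_n$ is a direct sum $\bigoplus_\alpha\mathcal{E}_{n\alpha}\otimes\mathcal{F}_{n\alpha}$. The algebra $\mathfrak{c}_n$ consists of all block-diagonal operators that act on the first factors, and $\mathfrak{c}_n'$ of those that act on the second. Choose orthonormal bases of these factors, and let $v_n$ be a unitary on $C_n$ that takes the standard basis to the resulting one. The algebra $\mathfrak{K}_n$ is the direct sum of the full matrix algebras of the spaces $\mathcal{F}_{n\alpha}\otimes\mathcal{H}_{I_n}\otimes\mathcal{E}_{n+1,\beta}$. It thus contains a unitary $u_n$ for which $u_n^\dagger K_nu_n$ is diagonal in the chosen bases, with the standard basis on $I_n$.

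Put $V=\prod_nv_n$ and $U=(\prod_nu_n)V$. Then
\begin{align}
U^\dagger HU=\sum_nV^\dagger u_n^\dagger K_nu_nV
\end{align}
is diagonal in the standard basis. Its $n$th term acts on $C_n\cup I_n\cup C_{n+1}$, which has at most $2R+1$ sites. The $v_n$, the even $u_n$, and the odd $u_n$ form the three layers.

\subsection{Product states on an arbitrary graph}
We prove Result \ref{r-circuit}(b). Single-spin states that differ by a phase are identified. For an orthonormal product basis, let $\Pi_{j,c}$ project onto the basis states whose $j$th factor is $c$. We call the basis \emph{$R$-local} if every $\Pi_{j,c}$ is supported on $\B_R(j)$.

The eigenbasis of $H$ is $R$-local. Indeed, by Eq.~\eqref{average}, the time averages of $\sigma_j^x,\sigma_j^y,\sigma_j^z$ commute, and their joint eigenvalue on $|a\rangle$ is the Bloch vector of $a_j$. Each $\Pi_{j,c}$ is a polynomial in these three operators, which are supported on $\B_R(j)$.

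Take any $R$-local basis and a site $j$. We first recall the known decomposition of a product basis with respect to one spin (see, e.g., Ref.~\cite{CD}). Write $\Pi_{j,c}=|c\rangle\langle c|\otimes Q_c$, where $Q_c$ is a projector on the other spins. Orthogonality of the basis gives $Q_{c'}Q_c=0$ unless $c'$ is $c$ or the orthogonal state $c^\perp$. Multiplying $\sum_{c'}\Pi_{j,c'}=1$ by $|c^\perp\rangle\langle c^\perp|\otimes Q_c$ gives $Q_{c^\perp}Q_c=Q_c$. By symmetry, $Q_{c^\perp}=Q_c$. The factors at $j$ thus come in pairs $\{c,c^\perp\}$, which we label by $\alpha$. Their Bloch vectors $\pm\mathbf{n}_\alpha$ lie on distinct axes, and the projectors $Q_\alpha$ are mutually orthogonal with sum one.

Choose single-spin unitaries with $u_\alpha(\mathbf{n}_\alpha\cdot\vec\sigma_j)u_\alpha^\dagger=\sigma_j^z$, and define
\begin{align}
V_j\equiv\sum_\alpha u_\alpha\otimes Q_\alpha.
\end{align}
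This gate is supported on $\B_R(j)$. It turns the $j$th factor of every basis state into an eigenstate of $\sigma_j^z$, and leaves the other factors unchanged.

We next show that $V_j$ does not enlarge the support of any Hermitian operator $F$ that is diagonal in the basis. Such an operator and its image can be written as
\begin{align}
F&=\sum_\alpha\big[1\otimes F_\alpha+(\mathbf{n}_\alpha\cdot\vec\sigma_j)\otimes G_\alpha\big],\\
V_jFV_j^\dagger&=1\otimes\sum_\alpha F_\alpha+\sigma_j^z\otimes\sum_\alpha G_\alpha,
\end{align}
with Hermitian $F_\alpha$ and $G_\alpha$ that act within the range of $Q_\alpha$. The operators
\begin{align}
\sum_\alpha F_\alpha=\tfrac12\mathrm{Tr}_jF,\hskip1cm\mathbf{g}\equiv\sum_\alpha\mathbf{n}_\alpha G_\alpha=\tfrac12\mathrm{Tr}_j(\vec\sigma_jF)
\end{align}
are supported inside the support of $F$. The three components of $\mathbf{g}$ commute, and their joint eigenvalues are $x\mathbf{n}_\alpha$, with $x$ an eigenvalue of $G_\alpha$. As the axes are distinct, the function $f(x\mathbf{n}_\alpha)=x$ is well defined. Hence $\sum_\alpha G_\alpha=f(\mathbf{g})$ is also supported inside the support of $F$. This settles the case in which $F$ acts on $j$. If it does not, then $\mathbf{g}=0$ and $V_jFV_j^\dagger=F$.

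The new basis is again $R$-local. Its projectors at $j$ are $(1\pm\sigma_j^z)/2$, and those at a site $i\neq j$ are $V_j\Pi_{i,c}V_j^\dagger$. We can therefore repeat the step at all the sites, in any order, each time with the gate defined by the current basis. At the end we reach the standard basis, up to phases.

A greedy coloring with at most $\max_j|\B_{2R}(j)|$ colors gives different colors to any two sites within distance $2R$. If we treat the colors one after another, the gates of each color have disjoint supports and form one layer. Let $U^\dagger$ be the product of all the gates. The operators $\overline{h_X}$ are diagonal in the eigenbasis, so no step enlarges their supports. Each $U^\dagger\overline{h_X}U$ is thus a function $\lambda_X$ of the labels in $\B_R(X)$. Summing over $X$ and using Eq.~\eqref{average} gives Eq.~\eqref{normal}.

\begin{thebibliography}{99}
\bibitem{QR} X.-L. Qi and D. Ranard, Quantum \textbf{3}, 159 (2019).
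\bibitem{CC} E. Chertkov and B. K. Clark, Phys. Rev. X \textbf{8}, 031029 (2018).
\bibitem{GMSV} J. Garre Rubio, A. Moln\'ar, N. Schuch, and F. Verstraete, arXiv:2603.28349.
\bibitem{WGM} H.-R. Wang, L. Gotta, and S. Moudgalya, arXiv:2611.00203.
\bibitem{Dooley} S. Dooley, arXiv:2601.10805.
\bibitem{Hokkyo} A. Hokkyo, arXiv:2601.16177.
\bibitem{OGMM} N. O'Dea, L. Gioia, S. Moudgalya, and O. I. Motrunich, arXiv:2601.14206.
\bibitem{R16} A. Ramezanpour, \emph{Characterizing the parent Hamiltonians for a complete set of orthogonal wave functions: An inverse quantum problem}, arXiv:1602.03120.
\bibitem{R13} A. Ramezanpour, \emph{Multilayer wave functions: A recursive coupling of local excitations}, Europhys. Lett. (2013).
\bibitem{CM} T. Cubitt and A. Montanaro, arXiv:1311.3161, Appendix B.
\bibitem{Bennett} C. H. Bennett, D. P. DiVincenzo, C. A. Fuchs, T. Mor, E. Rains, P. W. Shor, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{59}, 1070 (1999).
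\bibitem{PC} D. Pekker and B. K. Clark, Phys. Rev. B \textbf{95}, 035116 (2017).
\bibitem{PKCS} F. Pollmann, V. Khemani, J. I. Cirac, and S. L. Sondhi, Phys. Rev. B \textbf{94}, 041116(R) (2016).
\bibitem{Monthus} C. Monthus, arXiv:1910.12500.
\bibitem{CPSV} J. I. Cirac, D. P\'erez-Garc\'ia, N. Schuch, and F. Verstraete, J. Stat. Mech. (2017) 083105.
\bibitem{STPC} G. Styliaris, R. Trivedi, D. P\'erez-Garc\'ia, and J. I. Cirac, Quantum \textbf{9}, 1645 (2025).
\bibitem{SPA} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
\bibitem{HNO} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{BN} B. Bauer and C. Nayak, J. Stat. Mech. (2013) P09005.
\bibitem{Friesdorf} M. Friesdorf, A. H. Werner, W. Brown, V. B. Scholz, and J. Eisert, Phys. Rev. Lett. \textbf{114}, 170505 (2015).
\bibitem{Borgnia} D. S. Borgnia \emph{et al.}, arXiv:2612.43760.
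\bibitem{KSV} A. Yu. Kitaev, A. H. Shen, and M. N. Vyalyi, \emph{Classical and Quantum Computation} (American Mathematical Society, Providence, 2002).
\bibitem{BV} S. Bravyi and M. Vyalyi, arXiv:quant-ph/0308021.
\bibitem{KTM} M. D. Kov\'acs, C. J. Turner, and L. Masanes, arXiv:2602.06913.
\bibitem{Barenco} A. Barenco \emph{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{CD} L. Chen and D. Z. Djokovi\'c, arXiv:1606.06254.
\end{thebibliography}

\end{document}
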